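\documentclass[10pt]{amsart}
\usepackage[margin=1.175in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\spec}{Spec}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Mcub}{M_\mathrm{cub}}
\newcommand{\MdR}{M_\mathrm{cub}^{\mathrm{dR}}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\KO}{\mathrm{KO}}
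\newcommand{\KU}{\mathrm{KU}}
\newcommand{\HP}{\mathbf{HP}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\E}[1]{\mathbf{E}_{#1}}
\newcommand{\mmod}{/\!\!/}

\title{Topological quasimodular forms and the nodal cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Devalapurkar and Rezk that computes the
Adams--Novikov spectral sequence and the homotopy ring of
$\mathrm{tmf}/\!\!/\nu$. The $E_2$-page is the cokernel in an explicit
three-term exact sequence, and all the differentials are read off from real
$K$-theory by evaluating at the nodal cubic.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the spectrum $\tmf\mmod\nu$ of \emph{topological
quasimodular forms}, the $\E{1}$-algebra obtained from $\tmf$ by killing the
Hopf element $\nu$. Its homotopy was computed by Devalapurkar \cite{dev} and,
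independently, by Rezk in unpublished work. The $E_2$-page of its
Adams--Novikov spectral sequence is the cohomology of the stack $\MdR$ of cubic
curves with a splitting of the Hodge filtration. This ring has six generators,
four of them support a $d_3$, and there are no longer differentials. We give a
simpler proof of this result, stated as Theorem \ref{main} below. The list of
relations in the 2019 version of \cite{dev} omits two relations in filtration
one, and we prove the theorem with these restored (see Remark
\ref{comparison}).

The topological part of the proof comes from one observation: the reciprocal of
the Weierstrass coordinate $x$ generates the cohomology of $\HP^\infty$. Since
$\HP^2=\Sigma^4C\nu$, this identifies the $E_2$-page. On the nodal cubic, $1/x$
is a Pontryagin class in \emph{real} $K$-theory, and so the four differentials
all follow from the differential $d_3(u^2)=\eta^3$ for $\KO$. The algebraic part
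consists of checking that one small complex is exact, and of one division with
remainder. The argument in \cite{dev} instead uses Bauer's calculation
\cite{bauer} of the cohomology of $\Mcub$, a Bockstein spectral sequence, and
Toda bracket relations in $\pi_*(\S\mmod\nu)$ which are applied to the
differentials one at a time. We need none of these. Our inputs about $\tmf$ are
Mathew's description of $\MU_*\tmf$, which is also used in \cite{dev}, and the
cusp map $\tmf\to\KO_{(2)}$.

Several ideas below have earlier sources. The link between $\nu$ and the
function $x$ is due to Hopkins \cite[Section 5.2]{hopkins}, and quaternionic
projective spaces appear in the theory of even Jacobi forms in \cite{ly}.
Shrinking a Hopf algebroid along a finite flat cover is standard
\cite{bauer,mathew}; the coordinates $a_2$ and $a_6$ are already eliminated in
\cite{dev}, modulo an invariant ideal. Detecting differentials in $K$-theory is
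also a familiar device. The closest later calculation is that of stable
topological Jacobi forms by Bauer and Meier \cite[Theorem 1.9]{bm}, which
concerns a different spectrum but has a similar answer.

Section \ref{background} recalls the stack $\MdR$ and gives a small
presentation of it. Section \ref{relationship} relates this stack to
$\tmf\mmod\nu$ and sets up the comparison with $\KO$. The spectral sequence is
computed in Section \ref{sseq}.

\section{Background on Hodge theory}\label{background}

Let $f:\ce\to\Mcub$ be the universal cubic curve, and let $\omega$ be its line
bundle of invariant differentials. Locally $\ce$ has an equation
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,
\]
where $a_i$ has weight $i$. Once $\omega$ is trivialized, the coordinates are
unique up to the substitutions $x=x'+r$, $y=y'+sx'+t$. Weight $w$ will
correspond to topological degree $2w$.

The sheaf $f_*\co(2\infty)$ has local basis $1,x$. If the curve is smooth and
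$\varpi$ is the invariant differential, then $\varpi,x\varpi$ is a basis of
$\H^1_\dR$, and $\varpi$ spans the Hodge filtration \cite[A1.2]{katz}. As in
\cite{dev}, we extend this to all cubic curves by setting
$\H^1_\dR(\ce/\Mcub)=\omega\otimes f_*\co(2\infty)$. The Hodge--de Rham
sequence is then
\[
0\to\omega\to\H^1_\dR(\ce/\Mcub)\to\omega^{-1}\to0,
\]
and to split it is to choose the coordinate $x$.

\begin{definition}
Let $g:\MdR\to\Mcub$ be the stack of splittings of this sequence. We also write
$\omega$ for $g^*\omega$.
\end{definition}

The coordinate changes on $\MdR$ are those with $r=0$. They act by
\cite[III.1]{silverman}
\begin{gather*}
a_1'=a_1+2s,\qquad a_3'=a_3+2t,\qquad a_4'=a_4-a_3s-a_1t-2st,\\
a_2'=a_2-a_1s-s^2,\qquad a_6'=a_6-a_3t-t^2,
\end{gather*}
and they fix the classical quantities
\[
b_2=a_1^2+4a_2,\qquad b_4=2a_4+a_1a_3,\qquad b_6=a_3^2+4a_6,\qquad
b_8=(b_2b_6-b_4^2)/4.
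\]
Each $b_i$ is an integral polynomial in the $a_j$, so
$b_i\in\H^0(\MdR;\omega^{\otimes i})$.

\begin{prop}\label{presentation}
The stack $\MdR$ is presented by the graded Hopf algebroid
\[
P=\Z[a_1,a_3,a_4],\qquad \Gamma=P[s,t]/(s^2+a_1s,\ t^2+a_3t),
\]
in which $s$ and $t$ are primitive and $\eta_R(a_i)=a_i'$.
\end{prop}

\begin{proof}
The conditions $a_2'=0$ and $a_6'=0$ are monic quadratic equations in $s$ and
in $t$. Hence the equations with $a_2=a_6=0$ form a finite faithfully flat
cover $\spec(P)/\GG_m\to\MdR$. The coordinate changes between two such
equations are classified by $\Gamma$.
\end{proof}

\section{The relationship with $\tmf\mmod\nu$}\label{relationship}

Let $A=\S\mmod\nu$ be the free $\E{1}$-ring on the pointed spectrum
$\S\to C\nu$; equivalently, $A$ is the Thom spectrum over $\Omega S^5$
determined by $\nu$ \cite{ab}. Then $\tmf\mmod\nu=\tmf\wedge A$. If $R$ is an
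$\E{\infty}$-ring and $R_*(C\nu)$ is free on $1$ and a class $\xi$ of degree
$4$, then $R\wedge A$ is the free $\E{1}$-$R$-algebra on $\xi$. In that case
\begin{equation}\label{free}
R\wedge A\simeq\bigvee_{k\geq0}\Sigma^{4k}R,\qquad R_*A=R_*[\xi].
\end{equation}

\begin{definition}
A \emph{Weierstrass spectrum} is an $\E{\infty}$-ring $R$ with $R_*$ even and
torsion-free, together with a cubic curve over $\spec(R_*)/\GG_m$ and an
identification of its formal group with that of $R$. Maps are homotopy ring
maps that respect these data.
\end{definition}

We quote two theorems about $\tmf$.

\begin{theorem}[{\cite[Corollary 5.3]{mathew}}]\label{input-mathew}
The stack associated to $\tmf$ is $\Mcub$, as a stack over the moduli of formal
groups. Thus the $R^n=\MU^{\wedge(n+1)}\wedge\tmf$ form a cosimplicial
Weierstrass spectrum, and $\spec(R^\bullet_*)/\GG_m$ is the \v{C}ech nerve of a
faithfully flat affine cover of $\Mcub$.
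\end{theorem}

From now on $\KO$ and $\KU$ are localized at $2$, so
$\KU_*=\Z_{(2)}[u^{\pm1}]$ with $|u|=2$. We make $\KU$ a Weierstrass spectrum
using the nodal cubic and its standard parametrization
\begin{equation}\label{nodal}
y^2+uxy=x^3,\qquad x=\frac{u^2L}{(1-L)^2},\qquad y=\frac{u^3L^2}{(1-L)^3},
\end{equation}
where $L$ is the tautological line bundle on $\CP^\infty$.

\begin{theorem}[{\cite[Theorem 1.2 and Section 3.2]{ln}}]\label{input-cusp}
There is an $\E{\infty}$-map $\tmf\to\KO$ given by evaluation at the cusp: the
induced map $\MU\wedge\tmf\to\KU$ classifies the curve \eqref{nodal}, and so is
a map of Weierstrass spectra.
\end{theorem}

The next lemma connects $\nu$ with Hodge theory.

\begin{lemma}\label{key}
Let $R$ be a Weierstrass spectrum. A choice of Weierstrass coordinates $x,y$
determines a basis $1,\xi_x$ of $R_*(C\nu)$, naturally in $R$. If $x=x'+r$,
then $\xi_x=\xi_{x'}+r$.
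\end{lemma}

\begin{proof}
The parameter $z=-x/y$ is a complex orientation of $R$. Let $\bar z=-z+\cdots$
be its formal inverse. Restriction to $\CP^\infty$ identifies
$R^*(\HP^\infty)$ with $R^*[[z\bar z]]\subset R^*[[z]]$. This subring contains
every series invariant under $z\mapsto\bar z$: as $R_*$ is torsion-free, the
lowest term of such a series has even exponent, and so can be removed by
subtracting a multiple of a power of $z\bar z$. The series
$x^{-1}=z^2+\cdots$ is invariant, because $x$ is an even function on the curve.
Therefore $R^*(\HP^\infty)=R^*[[x^{-1}]]$.

It follows that $x^{-1},x^{-2}$ is a basis of $\widetilde R^*(\HP^2)$. Let
$1,\xi_x$ be the dual basis for $C\nu=\Sigma^{-4}\HP^2$; its first element is
the bottom cell. On $\HP^2$ we have $(x')^{-1}=x^{-1}+rx^{-2}$ and
$(x')^{-2}=x^{-2}$. Pairing these with $\xi_x$ gives $\xi_x=\xi_{x'}+r$.
\end{proof}

Write $\cf(X)$ for the sheaf on $\Mcub$ defined by $R^\bullet_*(X)$.

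\begin{theorem}\label{identification}
There is an isomorphism $\omega\otimes\cf(C\nu)\cong\H^1_\dR(\ce/\Mcub)$, and
an isomorphism of algebras $\cf(A)\cong g_*\co_{\MdR}$. The Adams--Novikov
spectral sequence of $\tmf\mmod\nu$ is a multiplicative descent spectral
sequence
\[
E_2^{n,2w}=\H^n(\MdR;\omega^{\otimes w})\Rightarrow\pi_{2w-n}(\tmf\mmod\nu),
\]
and it vanishes in odd internal degrees.
\end{theorem}

\begin{proof}
Let $R$ be a Weierstrass spectrum. By Lemma \ref{key}, the assignment
$1\mapsto1$, $\xi_x\mapsto x$ does not depend on the coordinates. It identifies
$R_*(C\nu)$ with the sections of $f_*\co(2\infty)$. For the same reason, the
function $x-\xi_x$ on the curve over $R_*A=R_*[\xi_x]$ does not depend on the
coordinates. Every choice of $x$-coordinate over an $R_*$-algebra has the form
$x-r$ for a unique $r$, so $x-\xi_x$ is the universal choice. That is,
\[
\spec(R_*A)/\GG_m\cong(\spec(R_*)/\GG_m)\times_{\Mcub}\MdR,
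\]
naturally in $R$. Taking $R=R^\bullet$ gives the two isomorphisms. It also
shows that the $E_1$-page $\pi_*(R^\bullet\wedge A)$ is the \v{C}ech complex of
a faithfully flat affine cover of $\MdR$.
\end{proof}

We call $n$ the \emph{filtration} and $2w-n$ the \emph{stem}. Recall that the
Adams--Novikov spectral sequence of $\KO$ has
$E_2=\H^*(\Z/2;\KU_*)=\Z_{(2)}[u^{\pm2},\eta]/(2\eta)$ and $d_3(u^2)=\eta^3$,
where $\eta$ detects the Hopf map; see \cite[Chapter 9]{tmfbook} for the
identification of its stack.

\begin{prop}\label{cusp}
The Adams--Novikov spectral sequence of $\KO\wedge A$ has $E_2$-page
$\Z_{(2)}[u^{\pm2},\eta,\xi]/(2\eta)$, where $\xi$ is a permanent cycle in
filtration $0$ and stem $4$. The multiplicative map $\varphi$ of spectral
sequences induced by $\tmf\wedge A\to\KO\wedge A$ satisfies
\[
\varphi(b_2)=u^2+12\xi,\quad
\varphi(b_4)=u^2\xi+6\xi^2,\quad
\varphi(b_6)=u^2\xi^2+4\xi^3,\quad
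\varphi(b_8)=u^2\xi^3+3\xi^4.
\]
\end{prop}

\begin{proof}
For the curve \eqref{nodal} we have $x^{-1}=u^{-2}(L+L^{-1}-2)$. Now $L+L^{-1}$
is the restriction of the tautological quaternionic line bundle on
$\HP^\infty$. Hence $x^{-1}$ is the complexification of a class
$p\in\widetilde{\KO}{}^4(\HP^\infty)\cong
\widetilde{\mathrm{KSp}}{}^0(\HP^\infty)$ that restricts to a generator on
$S^4$. The basis dual to $p,p^2$ is a basis $1,\xi$ of $\KO_*(C\nu)$, and $\xi$
complexifies to $\xi_x$. The first assertion now follows from \eqref{free}.

In filtration zero, this $E_2$-page embeds in $\KU_*A=\KU_*[\xi]$. By Theorem
\ref{input-cusp} and the proof of Theorem \ref{identification}, $\varphi(b_i)$
is the invariant $b_i$ of the curve \eqref{nodal} in the coordinate $X=x-\xi$.
The equation in this coordinate is $y^2+uXy+u\xi y=(X+\xi)^3$, so
\[
(a_1,a_2,a_3,a_4,a_6)=(u,\,3\xi,\,u\xi,\,3\xi^2,\,\xi^3).
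\]
Substituting into the definitions of the $b_i$ gives the stated formulas.
\end{proof}

\section{The descent spectral sequence}\label{sseq}

Let $h_1=[s]$ and $h_{21}=[t]$, which are cobar classes of filtration $1$ in
stems $1$ and $5$. Since $\pi_4\S=\pi_5\S=0$, there is a unique element
$\sigma_1\in\pi_5(C\nu)$ that projects to $\eta$ on the top cell. We use the
same name for its image in $\pi_5(\tmf\mmod\nu)$.

\begin{theorem}[Devalapurkar, Rezk]\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] The ring $\H^*(\MdR;\omega^{\otimes*})$ is
$\Z[b_2,b_4,b_6,b_8,h_1,h_{21}]/I$, where $I$ is generated by the relations
\[
2h_1=2h_{21}=0,\qquad b_4h_1=b_2h_{21},\qquad b_4h_{21}=b_6h_1,\qquad
4b_8=b_2b_6-b_4^2.
\]
\item[(b)] The classes $h_1$ and $h_{21}$ are permanent cycles detecting $\eta$
and $\sigma_1$, and
\[
d_3(b_2)=h_1^3,\qquad d_3(b_4)=h_1^2h_{21},\qquad d_3(b_6)=h_1h_{21}^2,\qquad
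d_3(b_8)=h_{21}^3.
\]
\item[(c)] The page $E_4=E_\infty$ vanishes above filtration $2$, and
$\pi_*(\tmf\mmod\nu)\cong E_4$ as rings. The group $\pi_m(\tmf\mmod\nu)$ is
torsion-free for $m\equiv0$, killed by $2$ for $m\equiv1,2$, and zero for
$m\equiv3\pmod4$. In particular,
$\eta^3=\eta^2\sigma_1=\eta\sigma_1^2=\sigma_1^3=0$.
\end{enumerate}
\end{theorem}

We first compare this statement with the original one and record a consequence.

\begin{remark}\label{comparison}
Put $c_4=b_2^2-24b_4$, $c_6=-b_2^3+36b_2b_4-216b_6$, and
$\Delta=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6$. The relations
$1728\Delta=c_4^3-c_6^2$ and $h_1^2b_6=h_{21}^2b_2$ listed in
\cite[Theorem 4.1]{dev} both follow from (a). The first is the classical
consequence of $4b_8=b_2b_6-b_4^2$, and for the second we have
$h_1^2b_6=h_1h_{21}b_4=h_{21}^2b_2$.

The relations $b_4h_1=b_2h_{21}$ and $b_4h_{21}=b_6h_1$ do not follow from the
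list given there, and they must be added: by \eqref{differential} below, they
are the coboundaries of $a_1a_4$ and $a_3a_4$. Our references to \cite{dev} are
to the version of December 2019, and we claim no priority for this correction.
\end{remark}

\begin{corollary}
The class $\Delta$ survives to $\pi_{24}(\tmf\mmod\nu)$, and $\TMF\mmod\nu$ is
$24$-periodic.
\end{corollary}

\begin{proof}
We have $d_3(b_2b_6)=0$, so $d_3(\Delta)=b_2^2h_{21}^3+b_2b_6h_1^2h_{21}=0$.
The resulting homotopy class becomes a unit in $\TMF\mmod\nu$ because
$\TMF=\tmf[\Delta^{-24}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the $E_2$-page.}
In Proposition \ref{presentation} we have $\Gamma=P\otimes\cC$, where
$\cC=\Z\{1,s,t,st\}$ is the tensor product of the coalgebras $\Z\{1,s\}$ and
$\Z\{1,t\}$. The cobar complex of $(P,\Gamma)$ is therefore the cobar complex
of $\cC$ with coefficients in $P$. By the K\"unneth theorem, the cohomology of
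$\cC$ with trivial coefficients is
\[
Q=\Z\langle h_1,h_{21}\rangle/(h_1h_{21}+h_{21}h_1).
\]
For $a\in P$, let $\partial_1a$ and $\partial_3a$ be the coefficients of $s$
and $t$ when $\eta_R(a)$ is written in the basis $1,s,t,st$. Sending
$[s]\mapsto h_1$, $[t]\mapsto h_{21}$, $[st]\mapsto0$ maps the normalized cobar
complex onto
\[
P\otimes Q,\qquad d(aq)=(\partial_1a)h_1q+(\partial_3a)h_{21}q
\qquad(a\in P,\ q\in Q).
\]
This map is a quasi-isomorphism. Indeed, filtering by the weight of $a$ reduces
the claim to trivial coefficients, and the filtration is finite in each total
weight. The map commutes with multiplication by the invariants $b_i$, and with
right multiplication by $h_1$ and $h_{21}$.

In $P$ we have
\[
b_2=a_1^2,\qquad b_4=a_1a_3+2a_4,\qquad b_6=a_3^2,\qquad
b_8=-a_4^2-a_1a_3a_4.
\]
So $P$ is free over the polynomial ring $B_0=\Z[b_2,b_6,b_8]$ on the eight
square-free monomials in $a_1,a_3,a_4$. In this basis we may replace $a_1a_3$
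by $b_4$, and $a_1a_3a_4$ by $a_4b_4=-a_1a_3a_4-2b_8$. Thus
\[
P=a_4B\oplus V\oplus B,\qquad B=B_0\{1,b_4\},\qquad
V=B_0\{a_1,a_3,a_1a_4,a_3a_4\}.
\]
Here $B$ is the ring $\Z[b_2,b_4,b_6,b_8]/(4b_8-b_2b_6+b_4^2)$, and the
$B$-module $V$ is the part of $P$ of odd weight. The differential is $B$-linear
and right $Q$-linear. Expanding $\eta_R$ with $s^2=-a_1s$ and $t^2=-a_3t$ gives
\begin{equation}\label{differential}
\begin{gathered}
d(a_1)=2h_1,\qquad d(a_3)=2h_{21},\qquad d(a_4)=-a_3h_1-a_1h_{21},\\
d(a_1a_4)=b_4h_1-b_2h_{21},\qquad d(a_3a_4)=b_4h_{21}-b_6h_1.
\end{gathered}
\end{equation}
Hence $P\otimes Q$ is the three-term complex
\[
0\to a_4B\otimes Q\xrightarrow{\ d\ }V\otimes Q\xrightarrow{\ d\ }B\otimes Q.
\]
By \eqref{differential}, the cokernel on the right is the ring in (a); note
that $h_1$ and $h_{21}$ commute there, since they are killed by $2$. To prove
(a), it remains to show that this sequence is exact.

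The first map is injective because $P\otimes Q$ has no zero divisors and
$d(a_4)\neq0$. For exactness in the middle, put $\Lambda=B_0\otimes Q$. The
monomial basis of $Q$ shows that
\begin{equation}\label{syzygy}
h_1\alpha+h_{21}\beta=0\text{ in }\Lambda
\quad\Longrightarrow\quad
(\alpha,\beta)=(h_{21}\lambda,h_1\lambda)\text{ for some }\lambda\in\Lambda.
\end{equation}
Let $v=a_1\alpha+a_3\beta+a_1a_4\gamma+a_3a_4\delta$ be a cycle, with
$\alpha,\beta,\gamma,\delta\in\Lambda$. The coefficients of $b_4$ and of $1$ in
$dv$ give
\[
h_1\gamma+h_{21}\delta=0,\qquad
2(h_1\alpha+h_{21}\beta)=b_2h_{21}\gamma+b_6h_1\delta.
\]
By the first equation, $(\gamma,\delta)=(h_{21}\lambda,h_1\lambda)$. By the
second, $(b_2h_{21}^2+b_6h_1^2)\lambda$ vanishes in the polynomial ring
$\Lambda/2$, so $\lambda=2\mu$. Since
\[
d(a_4b_4)=-(b_6a_1+2a_3a_4)h_1-(b_2a_3+2a_1a_4)h_{21},
\]
adding $d(a_4b_4\mu)$ to $v$ reduces us to the case $\gamma=\delta=0$. Then
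$h_1\alpha+h_{21}\beta=0$, and \eqref{syzygy} gives $v=-d(a_4\lambda')$ for
some $\lambda'\in\Lambda$. This proves (a).

\smallskip
\emph{Step 2: a basis modulo $2$.}
The ring $E_2/2$ agrees with $E_2$ in positive filtration. Map it to the
polynomial ring $\FF_2[b_2,b_8,h_1,\rho]$ by fixing $b_2,b_8,h_1$ and sending
\[
b_4\mapsto\rho b_2,\qquad b_6\mapsto\rho^2b_2,\qquad h_{21}\mapsto\rho h_1.
\]
The relations in (a) let us eliminate $b_2h_{21}$, $b_4h_{21}$ and $b_4^2$ from
any monomial. So $E_2/2$ is spanned by powers of $b_8$ times the monomials
$b_2^ib_4^\epsilon b_6^jh_1^n$ with $\epsilon\leq1$, and $b_6^kh_1^ih_{21}^j$
with $j\geq1$. Their images are the monomials
\begin{equation}\label{basis}
b_2^kb_8^lh_1^n\rho^j,\qquad 0\leq j\leq2k+n,
\end{equation}
each occurring once: the first family gives those with $j\leq2k$, and the
second gives the rest. Hence the map is injective, and we identify $E_2/2$ with
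the span of \eqref{basis}.

\smallskip
\emph{Step 3: the differentials.}
Since the internal degrees are even, $E_2=E_3$. The Hopf map $\eta$ is detected
in filtration $1$ for $\S$ and for $\KO\wedge A$, and $h_1$ is the only nonzero
class of $E_2^{1,2}$. So $h_1$ detects $\eta$, and $\varphi(h_1)=\eta$.
Applying $\varphi$ to $b_2h_{21}=b_4h_1$ gives $\varphi(h_{21})=\xi\eta$. By
Proposition \ref{cusp}, we conclude that
\[
\varphi(b_2^kh_1^n\rho^j)=u^{2k}\eta^n\xi^j\qquad(n\geq1).
\]
These images are linearly independent, and $b_8$ lies in stem $16$. Thus
$\varphi$ is injective in positive filtration in stems below $16$. This range
contains the target of $d_3$ on each of the six generators. For $0\leq i\leq3$,
Proposition \ref{cusp} gives
\[
\varphi(d_3b_{2i+2})=d_3(u^2\xi^i)=\eta^3\xi^i=\varphi(h_1^{3-i}h_{21}^i).
\]
This proves the four formulas in (b). Similarly, $d_3(h_{21})=0$ because
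$d_3(\xi\eta)=0$.

\smallskip
\emph{Step 4: the collapse.}
The differential $d_3$ factors through $E_2/2$. By Step 3, it is there the
restriction of the derivation
$h_1^3(\partial/\partial b_2+\rho^3\,\partial/\partial b_8)$. By
\eqref{basis}, an element of $E_2/2$ of filtration $n$ is uniquely a sum, over
\emph{even} $k$ and $l$, of terms
\[
b_2^kb_8^lh_1^n\,(f_0+b_2f_1+b_8f_2+b_2b_8f_3),\qquad f_i\in\FF_2[\rho].
\]
With $N=2k+n$, the constraints are that $f_0,f_2$ have degree at most $N$, and
that $f_1,f_3$ have degree at most $N+2$. The differential of such a term is
\[
b_2^kb_8^lh_1^{n+3}\,\bigl(f_1+\rho^3f_2+(b_2\rho^3+b_8)f_3\bigr).
\]
So a sum is a cycle exactly when each term has $f_3=0$ and $f_1=\rho^3f_2$. In
that case $\deg f_2\leq N-1$. If $n\geq3$, write $f_0=g_1+\rho^3g_2$ with
$\deg g_1\leq2\leq N-1$ and $\deg g_2\leq N-3$. The term is then the
differential of
\[
b_2^kb_8^lh_1^{n-3}\,(b_2g_1+b_8g_2+b_2b_8f_2),
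\]
which satisfies the degree constraints for filtration $n-3$. Therefore $E_4$
vanishes in filtrations $n\geq3$, and $E_4=E_\infty$. The spectral sequence
converges since $\tmf\mmod\nu$ is connective.

The stem of each generator is congruent to its filtration modulo $4$. Hence
stem $m$ of $E_\infty$ is zero if $m\equiv3\pmod4$, and otherwise lies in the
single filtration $n\in\{0,1,2\}$ congruent to $m$. There are thus no additive
or multiplicative extension problems. Filtration $0$ is a subgroup of the
torsion-free ring $B$, and positive filtrations are killed by $2$. This proves
(c).

Finally, $E_2^{1,6}=\FF_2\{h_{21},b_2h_1\}$ and $d_3(b_2h_1)\neq0$. So
$\pi_5(\tmf\mmod\nu)$ has a single nonzero element, detected by $h_{21}$. This
element is $\sigma_1$, because $\sigma_1$ maps to $\xi\eta\neq0$ in $\KO_5(A)$.
\end{proof}

\end{document}
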